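# The Banach space $H^1(X,d,\mu)$ without the doubling condition

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

We determine the isomorphic type of the atomic Hardy space $H^1(X,d,\mu)$ for measures which need not be doubling. The setting is Hytönen's [H]: a geometrically doubling metric space whose measure is dominated by a doubling function $\lambda(x,r)$. It includes the spaces of homogeneous type, where $\lambda(x,r)=\mu(B(x,r))$. It also includes the measures on $\mathbb R^d$ with $\mu(B(x,r))\le Cr^n$, for which $H^1$ is Tolsa's space [T1].

The subject goes back to Maurey [Ma], Carleson [C] and Wojtaszczyk [W]. For spaces of homogeneous type, Müller [Mü2], [Mü3] proved that an infinite-dimensional $H^1$ is isomorphic to $\ell^1$, to $(\sum H^1_n)_{\ell^1}$ or to the dyadic space $H^1(\delta)$. Auscher and Hytönen [A-H] later built wavelets on every such space, and Fu and Yang [F-Y] showed that they form an unconditional basis of $H^1$. For non-doubling measures, Conde-Alonso and Parcet [CA-P], [CA] related the dual of $H^1$ to martingale BMO spaces. We know of no earlier classification for such measures, nor of a criterion for the existence of an unconditional basis.

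We show that exactly six infinite-dimensional types occur:
$$\ell^1,\qquad \Big(\sum H^1_n\Big)_{\ell^1},\qquad H^1(\delta),\qquad L^1,\qquad \Big(\sum H^1_n\Big)_{\ell^1}\oplus L^1,\qquad H^1(\delta)\oplus L^1 .$$
The type is read off from the potential
$$U_r(x)=\int_{0<d(x,y)<r}\frac{d\mu(y)}{\lambda(x,d(x,y))}$$
(Theorem 15). In particular, Tolsa's space has an unconditional basis if and only if $\int_{|x-y|<1}|x-y|^{-n}d\mu(y)=\infty$ for $\mu$-almost every $x$, and it is then isomorphic to $H^1(\delta)$.

The main construction is a refinable partition of unity adapted to $\mu$ (Section 3). It identifies $H^1$ with a complemented subspace of the direct sum of a sequence space and an $L^1$ space (Sections 4, 5). Three earlier ideas enter:

- Tolsa [T2] sorts doubling balls into generations by means of the potential, and lets them collapse to points where it is finite.
- Auscher and Hytönen [A-H] obtain splines as probabilities attached to a random choice of parents.
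- Müller [Mü3] separates generations to make a smooth system almost orthogonal, and concludes by Pełczyński's decomposition method.

## 2 Preliminaries concerning non-homogeneous spaces

**Definition and Notation**

Let $(X,d)$ be a metric space in which every ball is covered by a bounded number of balls of half its radius. Balls $B=B(x_B,r_B)$ are open, and $tB=B(x_B,tr_B)$. Let $\mu\ne0$ be a Borel measure. Let $\lambda(x,r)>0$ be nondecreasing in $r$, with
$$\mu(B(x,r))\le\lambda(x,r)\le C_\lambda\lambda(x,r/2),\qquad \lambda(x,r)\le C_\lambda\lambda(y,r)\ \text{ if } d(x,y)\le r. \tag{1}$$
These are the standing assumptions of [H-Y-Y]. We may take $\lambda$ to be Borel, by passing to the comparable lower semicontinuous function $\sup\{\lambda(y,s):d(x,y)<r,\ s<r\}$.

For balls $B\subset S$ put
$$K(B,S)=1+\int_{2S\setminus B}\frac{d\mu(y)}{\lambda(x_B,d(x_B,y))}.$$
A *block* is a function $b=\kappa_1a_1+\kappa_2a_2$ with $\int b\,d\mu=0$, where $a_i$ is supported in a ball $B_i\subset S$ and
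$$\|a_i\|_\infty\le[\mu(2B_i)K(B_i,S)]^{-1}.$$
Its size is $|b|=|\kappa_1|+|\kappa_2|$. The space $H^1(\mu)=H^1(X,d,\mu)$ consists of the sums $f=\sum b_j$ of blocks with $\sum|b_j|<\infty$, normed by the infimum of $\sum|b_j|$. It is a Banach space, and $\|f\|_1\le\|f\|_{H^1}$.

The unit ball of RBMO consists of the locally integrable $g$ for which there are numbers $g_B$ with
$$\int_B|g-g_B|\,d\mu\le\mu(2B),\qquad |g_B-g_S|\le K(B,S)\quad(B\subset S).$$

**Theorem 1** ([H-Y-Y, Section 3] for (a); [H, Sections 3, 6] for (b), (c)).

(a) *Every bounded functional on $H^1(\mu)$ is given on blocks by integration against an RBMO function, whose norm is at most $C$ times that of the functional.*

(b) *If $g$ is in the unit ball of RBMO, then $\int_B|g-g_B|^2d\mu\le C\mu(2B)$.*

(c) *Let $g$ be locally integrable. For almost every $x$ there are balls $B_j=B(x,r_j)$ with $r_j\to0$ and $\mu(5B_j)\le C\mu(B_j)$, over which the averages of $g$ tend to $g(x)$.*

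The space $H^1(\delta)$ is spanned by the Haar functions $h_J$ of $[0,1)$, with
$$\Big\|\sum c_Jh_J\Big\|=\int\Big(\sum|c_J|^21_J\Big)^{1/2}.$$
The subspace $H^1_n$ is spanned by those with $|J|\ge2^{-n}$. We write $L^1=L^1[0,1]$.

**Theorem 2** (Müller [Mü1]). *Let $\mathcal J$ be a family of dyadic intervals with $\sup_{I\in\mathcal J}|I|^{-1}\sum_{J\in\mathcal J,\,J\subset I}|J|=\infty$. If the points lying in infinitely many $J\in\mathcal J$ form a set of positive measure, then the closed span of $\{h_J:J\in\mathcal J\}$ in $H^1(\delta)$ is isomorphic to $H^1(\delta)$. Otherwise it is isomorphic to $(\sum H^1_n)_{\ell^1}$.*

Apply this to rescaled copies of $\mathcal J$ placed in disjoint intervals. It follows that both spaces, like $\ell^1$ and $L^1$, are isomorphic to their own $\ell^1$-sums.

Let $P(x;r,R)$ be the integral of $1/\lambda(x,d(x,y))$ over $\{y\ne x:r\le d(x,y)<R\}$, so that $U_R(x)=P(x;0,R)$. We need a version of it which is regular in $x$.

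**Lemma 3.** *There is a function $\tau:X\times(0,\infty)\to\mathbb R$, nonincreasing in $r$, such that, with $\tau(x,0)=\lim_{r\to0}\tau(x,r)$,*

(a) $\tau(x,r)-\tau(x,2r)\le C$ *and* $|\tau(x,r)-\tau(y,r)|\le C\,d(x,y)/r$;

(b) $1+\tau(x,r)-\tau(x,R)\sim1+P(x;r,R)$ *for* $0\le r<R$.

PROOF. Take a Lipschitz function $\eta$ with $1_{[1,2]}\le\eta\le1_{(1/2,4)}$, and put
$$\theta_j(x)=\int\eta(2^{-j}d(x,y))\frac{d\mu(y)}{\lambda(y,2^j)}.$$
On $B(x,2^{j+2})$ we have $\lambda(y,2^j)\sim\lambda(x,2^j)$. Hence $\theta_j\le C$ and $|\theta_j(x)-\theta_j(x')|\le C2^{-j}d(x,x')$, and
$$C^{-1}P(x;2^j,2^{j+1})\le\theta_j(x)\le CP(x;2^{j-1},2^{j+2}).$$
Fix $x_0\in X$ and define
$$\tau(x,r)=\sum_{j\in\mathbb Z}\big(1_{\{2^j\ge r\}}\theta_j(x)-1_{\{j\ge0\}}\theta_j(x_0)\big).$$
The series converges and (a) holds. Since $\tau(x,r)-\tau(x,R)=\sum_{r\le2^j<R}\theta_j(x)$ and $P(x;s,2s)\le C_\lambda$, we get (b). ∎

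Write $\tau(B)=\tau(x_B,r_B)$. We record three consequences.

First, suppose that $B$ and $B'$ share a point $z$ and that $t=\tau(B')-\tau(B)$ exceeds a suitable constant. Then
$$r_{B'}\le C2^{-t/C}r_B,\qquad \mu(B')\le Ct^{-1}\mu(2B). \tag{2}$$
The first estimate follows from (a). The second follows from
$$t\le C+CP(z;2r_{B'},r_B)\le C+C\mu(2B)/\mu(B').$$

Next, if $B\subset S$, then $B(x_B,r_S)\subset2S\subset B(x_B,3r_S)$. Therefore
$$\tau(B)-\tau(S)\le CK(B,S),\qquad K(B,S)\le C(1+|\tau(B)-\tau(S)|). \tag{3}$$

Finally, let $g$ be in the unit ball of RBMO. Two intersecting balls lie in the triple of the one with the larger radius. So (3) and Theorem 1(c) give
$$|g_B-g_{B'}|\le C(1+|\tau(B)-\tau(B')|),\qquad |g(x)-g_B|\le C(1+|\tau(x,0)-\tau(B)|). \tag{4}$$
The first inequality holds whenever $B\cap B'\neq\emptyset$, the second for almost every $x$ and all $B\ni x$.

Put $\beta=2C_\lambda^{10}$. Call $B$ *doubling* if $x_B\in\operatorname{supp}\mu$ and $\mu(2^{10}B)\le\beta\mu(B)$. The next lemma is standard, see [T1], [H].

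**Lemma 4.** *If $x_B\in\operatorname{supp}\mu$, there is a doubling ball $B'=tB$, $t\ge1$, with $\tau(B)-\tau(B')\le C$.*

PROOF. Let $B_i=2^{10i}B$ and $q_i=\mu(B_i)/\lambda(x_B,r_{B_i})\in(0,1]$. If $B_i$ is not doubling, then $q_{i+1}\ge2q_i$. So there is a first doubling ball $B_n$, and $P(x_B;r_B,r_{B_n})\le C\sum_{i\le n}q_i\le2C$. ∎

## 3 A smooth partition of unity adapted to $\mu$

The complement of $\operatorname{supp}\mu$ is a null set, and from now on we delete it from all sets.

By Lemma 3(a), $\tau_\infty=\lim_{r\to\infty}\tau(x,r)$ does not depend on $x$. If $\tau_\infty=-\infty$, generations will be indexed by $k\in\mathbb Z$. Otherwise we normalize $\tau_\infty=0$ and index them by $k\ge1$. We call this the *rooted case*.

**Lemma 5.** *There is a constant $C$ with the following property. For all large $A$ and every generation $k$ there is a countable, possibly empty, family of doubling balls $B_v=B(x_v,r_v)$, $v\in V_k$, such that the balls $4B_v$ are disjoint, $|\tau(B_v)-kA|\le C$, and $X_k=\bigcup_{v\in V_k}40B_v$ satisfies*
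$$\{x:\tau(x,0)>kA\}\subset X_k\subset\{x:\tau(x,0)\ge kA-C\}. \tag{5}$$

PROOF. If $\tau(x,0)>kA$, choose $r$ with $\tau(x,2r)\le kA<\tau(x,r)$ and apply Lemma 4. This gives a doubling ball centred at $x$ with $|\tau(B)-kA|\le C$. Let $\mathcal G$ be the family of all balls so obtained. Call $B\in\mathcal G$ *dominant* if $4B$ meets no $4B'$ with $B'\in\mathcal G$ and $r_{B'}>2r_B$.

Start from $B^0\in\mathcal G$. As long as $B^i$ is not dominant, pass to a ball $B^{i+1}$ which witnesses this. Then $d(x_{B^0},x_{B^i})\le12r_{B^i}$. An infinite chain would give $\tau_\infty\ge kA-C$ by Lemma 3(a), which is false for large $A$. So the chain ends at a dominant ball $B$.

Let $\{B_v\}$ be a maximal family of dominant balls with the $4B_v$ disjoint. It is countable because $X$ is separable. Our $4B$ meets some $4B_v$, and $r_B\le2r_v$. Hence $d(x_{B^0},x_v)\le36r_v$, which proves the first inclusion. The second follows from Lemma 3(a). ∎

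Let $V$ be the disjoint union of the $V_k$; its elements are called vertices. Put $B_v^*=50B_v$ and $\varepsilon=10^{-3}/\beta$. We fix $A$ so large that

- $|\tau(tB_v)-kA|\le A/4$ for $v\in V_k$ and $1\le t\le2000$;
- $\tau(x,0)>\tau(B)-A/4$ for $x\in B$;
- by (2),
$$B\cap B'\ne\emptyset,\quad\tau(B')\ge\tau(B)+A/2\quad\Longrightarrow\quad r_{B'}\le\varepsilon r_B,\quad\mu(B')\le\varepsilon\mu(2B). \tag{6}$$

Thus (6) applies to such dilates of any two intersecting balls of different generations. Moreover $2000B_u\subset X_k$ for $u\in V_{k+1}$, so the sets $X_k$ decrease. From here on, constants may depend on $A$.

Choose Borel maps $\pi_k:X_k\to V_k$ such that $x\in40B_{\pi_k(x)}$, and $\pi_k=v$ on $4B_v$.

**Lemma 6.** *There is $D\ge2$ such that every $u\in V_{k+1}$ can be given a nonempty set $\Pi(u)\subset V_k$ of at most $D$ parents, with these properties:*

(a) *$B_u^*\subset B_v^*$ for $v\in\Pi(u)$.*

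(b) *If $v\in V_k$ and $B_u^*$ meets $3B_v$, then $\Pi(u)=\{v\}$.*

(c) *If $u,u'\in V_{k+1}$ and $51B_u$ meets $51B_{u'}$, then $u$ and $u'$ have a common parent.*

PROOF. Let
$$\varrho(x)=\sup_{u\in V_{k+1}}(2000r_u-d(x,x_u))_+.$$
This function vanishes off $X_k$. By (6) it is at most $r_v/20$ on $B_v^*$, $v\in V_k$. So it is finite and 1-Lipschitz.

Take a maximal set $N\subset\{\varrho>0\}$ whose distinct points satisfy $d(z,z')\ge\frac1{10}\min(\varrho(z),\varrho(z'))$. Each $x$ with $\varrho(x)>0$ is at distance less than $\varrho(x)/10$ from a point of $N$. Put
$$N(u)=\{z\in N:d(z,x_u)<\varrho(x_u)/2\},\qquad\Pi(u)=\pi_k(N(u)).$$
On $N(u)$ we have $\varrho\ge\varrho(x_u)/2$. So this nonempty set is $\varrho(x_u)/20$-separated, and geometric doubling bounds its cardinality.

(a) If $z\in N(u)$ and $v=\pi_k(z)$, then $z\in40B_v$ and $2000r_u\le\varrho(x_u)\le2\varrho(z)\le r_v/10$. Hence $B_u^*\subset41B_v$.

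(b) By (6), $d(x_u,x_v)<3.1\,r_v$. Hence $\varrho(x_u)\le r_v/20$ and $N(u)\subset4B_v$.

(c) Say $r_{u'}\le r_u$. Then $d(x_u,x_{u'})<102r_u\le\varrho(x_u)/10$. Choose $z\in N$ with $d(z,x_u)<\varrho(x_u)/10$. Then $d(z,x_{u'})<\varrho(x_u)/5<\varrho(x_{u'})/2$, so $z\in N(u)\cap N(u')$. ∎

Let $p(u,\cdot)$ be the uniform probability on $\Pi(u)$, and let $\gamma=1-1/D$. For $v\in V_k$ put $T_v=\pi_k^{-1}(v)\setminus X_{k+1}$.

**Theorem 7.** *There are Borel functions $\varphi_v$, $v\in V$, such that*

(a) $1_{3B_v}\le\varphi_v\le1_{B_v^*}$ *and* $\sum_{v\in V_k}\varphi_v=1_{X_k}$;

(b) $\varphi_v=\sum_up(u,v)\varphi_u+1_{T_v}$;

(c) *if $k\le n$ and $\tau(B)\ge(n+1)A$, then $B\subset X_n$ and*
$$\sum_{v\in V_k}|\varphi_v(x)-\varphi_v(y)|\le2\gamma^{n-k}\qquad(x,y\in B).$$

PROOF. We use Doeblin's contraction argument. Let $F$ be a set which is contained in $51B_u$ whenever $B_u^*$ meets $F$ and $u$ has generation at most $j$. Consider probability vectors carried by $\{u\in V_j:B_u^*\cap F\ne\emptyset\}$.

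By Lemma 6(c), any two rows of $p$ indexed by this set are at $\ell^1$-distance at most $2\gamma$. So $p$ contracts the distance between such vectors by the factor $\gamma$. By Lemma 6(a) their images are vectors of the same kind in generation $j-1$. Hence their images in generation $k\le j$ are at distance at most $2\gamma^{j-k}$.

For $x\in X_n$ and $k\le n$, let $\varphi^n_k(x)$ be the probability vector on $V_k$ obtained by applying $p$ exactly $n-k$ times to the point mass at $\pi_n(x)$. It is carried by $\{v:x\in B_v^*\}$. Define $(\varphi_v(x))_{v\in V_k}$ to be

- $0$, if $x\notin X_k$;
- $\varphi_k^n(x)$, if $x\in X_n\setminus X_{n+1}$ with $n\ge k$;
- $\lim_n\varphi_k^n(x)$, if $x\in\bigcap_nX_n$.

The limit exists in $\ell^1$ by the contraction argument with $F=\{x\}$.

Now (b) and (a) follow from the construction, except for the lower bound in (a). For that, let $v\in V_k$ and $x\in3B_v$. If $x\notin X_{k+1}$, then $x\in T_v$. Otherwise every $u\in V_{k+1}$ with $\varphi_u(x)>0$ has $v$ as its only parent. In both cases $\varphi_v(x)=1$.

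In (c), the inclusion follows from (5). By (6) the contraction argument applies with $F=B$ and $j=n$. ∎

Next we form cubes in the manner of Christ [Ch]. Select one parent of each vertex and call it the father. Write $u\preceq v$ if $v$ is reached from $u$ by passing to the father zero or more times. Put
$$Q_v=\bigcup_{u\preceq v}B_u,\qquad m_v=\int\varphi_v\,d\mu.$$

**Lemma 8.** *We have $B_v\subset Q_v\subset B_v^*$. If $u$ is of later generation than $v$ and $B_u^*$ meets $3B_v$, then $u\preceq v$. If $Q_u$ meets $Q_v$, then $u$ and $v$ are comparable.*

PROOF. The first claim is Lemma 6(a). For the second, apply Lemma 6(b) to the ancestor of $u$ in the generation following that of $v$. For the third, take $u'\preceq u$ and $v'\preceq v$ with $B_{u'}\cap B_{v'}\neq\emptyset$. Either $u'=v'$ or the second claim applies. So $u$ and $v$ have a common descendant. ∎

The doubling property and (6) give
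$$\mu(B_v)\le m_v,\ \mu(Q_v)\le\mu(4B_v^*)\le\beta\mu(B_v),\qquad\mu(B_u^*)\le\tfrac18\mu(B_v)\quad(v\in\Pi(u)), \tag{7}$$
and, for $v\in V_k$,
$$kA\ge\tau(B)+A,\quad B_v^*\cap B\ne\emptyset\quad\Longrightarrow\quad B_v^*\subset2B. \tag{8}$$

## 4 A sequence space on the cubes

For $\mathcal B\subset V$, let $Y(\mathcal B)$ be the space of sequences $c=(c_v)_{v\in\mathcal B}$ with
$$\|c\|=\int\Big(\sum|c_v|^21_{Q_v}\Big)^{1/2}d\mu<\infty.$$
Finitely supported sequences are dense in it. For a sequence $y$ put
$$[y]^2=\sup_{w\in V}\frac1{\mu(Q_w)}\sum_{v\preceq w}|y_v|^2\mu(Q_v).$$
Call $\mathcal B$ *Carleson* if $[1_{\mathcal B}]<\infty$; it suffices to test $w\in\mathcal B$. Let $\limsup\mathcal B$ be the set of points lying in cubes of $\mathcal B$ of arbitrarily late generations. It is null when $\mathcal B$ is Carleson.

Let $v^{(n)}$ be the $n$-th ancestor of $v$, and put
$$(F_nc)_v=|c_{v^{(n)}}|,\qquad(L_nc)_v=\frac1{\mu(Q_v)}\sum_{w^{(n)}=v}|c_w|\mu(Q_w).$$
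If there is no such ancestor, $(F_nc)_v=0$. Part (a) below is Fefferman's inequality with Garsia's proof [G], and (b) is a form of Lépingle's inequality [L].

**Lemma 9.** *For $c\in Y(V)$,*

(a) $\|c\|\le\sup_{[y]\le1}\sum|c_vy_v|\mu(Q_v)\le\sqrt2\,\|c\|$;

(b) $\|F_nc\|\le\|c\|$ *and* $\|L_nc\|\le\sqrt{2(n+1)}\,\|c\|$.

PROOF. We may assume that $c$ has finite support.

(a) Let $s_v=(\sum_{w\succeq v}|c_w|^2)^{1/2}$ and $\Delta_v=s_v-s_{v^{(1)}}$, the last term being $0$ if $v$ has no father. Then $s_v=\sum_{w\succeq v}\Delta_w$, $\|c\|=\sum\Delta_v\mu(Q_v)$ and $|c_v|^2\le2s_v\Delta_v$. By the Cauchy–Schwarz inequality,
$$\sum|c_vy_v|\mu(Q_v)\le(2\|c\|)^{1/2}\Big(\sum_w\Delta_w\sum_{v\preceq w}|y_v|^2\mu(Q_v)\Big)^{1/2}\le\sqrt2\,\|c\|\,[y].$$
Conversely, let $s=(\sum|c_v|^21_{Q_v})^{1/2}$. For $c_v\neq0$ put $y_v=|c_v|\mu(Q_v)^{-1}\int_{Q_v}s^{-1}d\mu$, and put $y_v=0$ otherwise. Then $[y]\le1$ by Jensen's inequality, and $\sum|c_v|y_v\mu(Q_v)=\|c\|$.

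(b) The first estimate holds pointwise for the square functions. For the second, let $[y]\le1$, so that $|y_v|\le1$. In the sum defining $[F_ny]^2$, the first $n$ generations contribute at most $n$ and the others at most $1$. Since
$$\sum(L_nc)_v|y_v|\mu(Q_v)=\sum|c_w|(F_ny)_w\mu(Q_w),$$
the claim follows from (a). ∎

**Theorem 10.**

(a) *If $\mathcal B$ is Carleson, then $Y(\mathcal B)$ is finite-dimensional or isomorphic to $\ell^1$.*

(b) *If $\mathcal B$ is not Carleson and $\mu(\limsup\mathcal B)=0$, then $Y(\mathcal B)\cong(\sum H_n^1)_{\ell^1}$.*

(c) *If $\mu(\limsup\mathcal B)>0$, then $Y(\mathcal B)\cong H^1(\delta)$.*

PROOF. In case (a), Lemma 9(a) and the triangle inequality give $\|c\|\sim\sum|c_v|\mu(Q_v)$.

For (b) and (c), call two vertices equivalent if they have a common ancestor. Choose one vertex in each class, and let $\Sigma$ consist of these vertices and their ancestors. By (7), $\Sigma$ is Carleson. Removing $\Sigma$ from $\mathcal B$ therefore preserves the hypotheses. It changes $Y(\mathcal B)$ by a summand as in (a), which both target spaces absorb. So we may assume that each vertex of $\mathcal B$ has only finitely many ancestors in $\mathcal B$. Call their number its depth.

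The maximal cubes of $\mathcal B$ are disjoint. Multiply $\mu$ on each of them by a positive constant, so that their total measure is at most 1. This changes neither the hypotheses nor the isometric type of $Y(\mathcal B)$. By induction on the depth, choose half-open intervals $I_v\subset[0,1)$ which have the same measures and the same inclusion and disjointness relations as the cubes. Choose dyadic intervals $J_v\subset I_v$ with $|J_v|\ge|I_v|/4$. By (7), $J_u\subset J_v$ forces $u\preceq v$. In particular the $J_v$ are distinct.

We compare the two families as in [F-J]. If $\mathcal M$ is the Hardy–Littlewood maximal operator, then
$$|c_v|1_{I_v}\le16\big(\mathcal M(|c_v|^{1/2}1_{J_v})\big)^2.$$
Since $\mathcal M$ is bounded on $L^2(\ell^4)$ [F-S], we get $\|c\|\sim\|\sum c_vh_{J_v}\|_{H^1(\delta)}$.

If the $J_v$ satisfied the Carleson condition, so would the $I_v$: group the $J_u$ with $u\preceq v$ under their maximal members, which are disjoint subsets of $I_v$. Also, the $J_v$ of a given depth carry at least a quarter of the measure of the $I_v$ of that depth. So the set of points in infinitely many $J_v$ is null exactly when $\limsup\mathcal B$ is null. Theorem 2 finishes the proof. ∎

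Put $T=\{x:U_1(x)<\infty\}$. By Lemma 3(b) and (5), $X\setminus T=\bigcap_kX_k$. Consider the condition
$$\int_BU_{r_B}\,d\mu\le C\mu(2B)\quad\text{for all balls }B. \tag{C}$$

**Lemma 11.** *We have $\mu(\limsup V)>0$ if and only if $\mu(X\setminus T)>0$. The family $V$ is Carleson if and only if* (C) *holds.*

PROOF. Given a ball $B$, let $k$ be the least integer with $kA\ge\tau(B)+A$. For $j\ge k$ let $V_j(B)$ be the set of $u\in V_j$ for which $B_u^*$ meets $B$. By (8) their cubes lie in $2B$, and by (7),
$$\mu(B\cap X_j)\le\beta\sum_{u\in V_j(B)}\mu(Q_u).$$
Fatou's lemma gives $\mu(\limsup V)\ge\mu(B\setminus T)/\beta$. As $\limsup V\subset X\setminus T$, the first claim follows.

Suppose that $V$ is Carleson. By Lemma 3 and (5), $U_{r_B}\le C(1+\sum_{j\ge k}1_{X_j})$ on $B$. Each $u\in V_j(B)$ descends from some $v\in V_k(B)$. Hence
$$\int_BU_{r_B}\,d\mu\le C\mu(B)+C\sum_{v\in V_k(B)}\mu(Q_v)\le C\mu(2B).$$

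Conversely, by (5) and Lemma 3, a point $x\in Q_v$ lies in at most $C(1+U_{50r_v}(x))$ cubes $Q_u$ with $u\preceq v$. Integrate, and use (C) for $B_v^*$ together with (7). ∎

## 5 Bounded projections in $H^1(X,d,\mu)$

For $v\in V$ put $\omega_v=\varphi_v/m_v$ and $\langle f\rangle_v=\int f\omega_v\,d\mu$. Theorem 7(b) gives
$$\sum_up(u,v)m_u+\mu(T_v)=m_v,\qquad\sum_up(u,v)m_u\langle f\rangle_u+\int_{T_v}f\,d\mu=m_v\langle f\rangle_v. \tag{9}$$

In the rooted case we add a *root* $o$, which is not counted in $V$. Put $V_0=\{o\}$, $X_0=X$ and $T_o=X\setminus X_1$. For $u\in V_1$ put $\Pi(u)=\{o\}$ and $p(u,o)=1$. Fix a doubling ball $B_o$ with $\tau(B_o)\le A$, and let $\omega_o=1_{B_o}/\mu(B_o)$. By convention $\langle f\rangle_o=0$, and terms containing this factor vanish. In both cases the sets $T_v$ partition $T$.

Let $\mathcal E$ be the set of pairs $(u,v)$ with $v\in\Pi(u)$. Define $Y(\mathcal E)$ by the norm
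$$\int\Big(\sum|c_{uv}|^21_{Q_u}\Big)^{1/2}d\mu.$$
Numbering the parents of each $u$ identifies it with a complemented subspace of $Y(V)^D$. Put
$$Wf=\Big(\big(\langle f\rangle_u-\langle f\rangle_v\big)_{(u,v)\in\mathcal E},\ \sum_v(f-\langle f\rangle_v)1_{T_v}\Big).$$
Let $W_kf$ be the part of $Wf$ with $v\in V_k$. Its norm is taken in $Y(\mathcal E)\oplus L^1(T)$.

We need two estimates. Let $\sigma_k(f)=\sum_{v\in V_k}m_v|\langle f\rangle_v|\le\|f\|_1$. For $(u,v)\in\mathcal E$ we have $\mu(Q_u)\le\beta Dp(u,v)m_u$. So (9) gives
$$\|W_kf\|\le C\Big(\sigma_k(f)+\sigma_{k+1}(f)+\int_{X_k\setminus X_{k+1}}|f|\,d\mu\Big)\le C\|f\|_1. \tag{10}$$

For $f\in L^2$ let
$$e_k=\sum_{v\in V_k}m_v|\langle f\rangle_v|^2+\int_{X\setminus X_k}|f|^2d\mu\le\|f\|_2^2.$$
Expanding the squares and using (9), we find
$$\sum_{v\in V_k}\Big(\sum_up(u,v)m_u|\langle f\rangle_u-\langle f\rangle_v|^2+\int_{T_v}|f-\langle f\rangle_v|^2d\mu\Big)=e_{k+1}-e_k.$$
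Summation over $k$ yields
$$\sum_{(u,v)\in\mathcal E}\mu(Q_u)|\langle f\rangle_u-\langle f\rangle_v|^2+\sum_v\int_{T_v}|f-\langle f\rangle_v|^2d\mu\le\beta D\|f\|_2^2. \tag{11}$$

**Theorem 12.** *The operator $W:H^1(\mu)\to Y(\mathcal E)\oplus L^1(T)$ is bounded.*

PROOF. Each $W_k$ is continuous on $L^1(\mu)$, so it suffices to show $\|Wb\|\le C|b|$ for a block $b=\kappa_1a_1+\kappa_2a_2$ supported in $S$. The root, if present, is covered by (10). For the other generations, let $n$ be the largest integer with $(n+1)A\le\tau(S)$.

**Case 1: $k<n$.** We have $S\subset X_{k+1}$ and $\int b\,d\mu=0$. Theorem 7(c) gives $\sigma_j(b)\le2\gamma^{n-j}\|b\|_1$ for $j=k,k+1$. By (10), $\sum_{k<n}\|W_kb\|\le C\|b\|_1$.

For $k\ge n$ we treat each $a=a_i$ separately, writing $B=B_i$. Let $n'$ be the least integer with $n'A\ge\tau(B)+A$.

**Case 2: $n\le k<n'$.** By (3) there are at most $CK(B,S)$ such $k$. By (10) each contributes at most $C\|a\|_1\le C/K(B,S)$.

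**Case 3: $k\ge\max(n,n')$.** A vertex $v\in V_k$ contributes only if $B_v^*$ meets $B$, and then $B_v^*\subset2B$ by (8). So the square function and the $L^1$ component of this part are supported in $2B$. By the Cauchy–Schwarz inequality and (11), its norm is at most $C\mu(2B)^{1/2}\|a\|_2\le C$. ∎

In the opposite direction, put
$$R(c,h)=\sum_{(u,v)\in\mathcal E}p(u,v)c_{uv}(\varphi_u-m_u\omega_v)+\sum_v\Big(h1_{T_v}-\omega_v\int_{T_v}h\,d\mu\Big).$$

**Theorem 13.** *The operator $R$ extends boundedly from $Y(\mathcal E)\oplus L^1(T)$ into $H^1(\mu)$, and $RW=\mathrm{Id}$. Hence $H^1(\mu)$ is isomorphic to a complemented subspace of $Y(V)^D\oplus L^1(T)$.*

PROOF. Let $c$ have finite support. Let $h$ be bounded, boundedly supported, and zero outside finitely many $T_v$. Such pairs are dense. The function $R(c,h)$ is bounded, has bounded support and has mean zero, so it is a block.

By Theorem 1(a) it suffices to test it against $g$ in the unit ball of RBMO. In the rooted case, subtract a constant so that $\int g\omega_o\,d\mu=0$. Then
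$$\int R(c,h)g\,d\mu=\sum p(u,v)m_uc_{uv}(\langle g\rangle_u-\langle g\rangle_v)+\sum_v\int_{T_v}h\,(g-\langle g\rangle_v)\,d\mu. \tag{12}$$

By (7), $|\langle g\rangle_v-g_{B_v^*}|\le\beta$. For $v\in V_k$ and $x\in T_v$, (5) gives $|\tau(x,0)-kA|\le C$. Hence (4) yields
$$|\langle g\rangle_u-\langle g\rangle_v|\le C\quad((u,v)\in\mathcal E),\qquad|g-\langle g\rangle_v|\le C\quad\text{a.e. on }T_v.$$
These bounds also hold for $v=o$. Indeed, the balls $S=tB_o$, $t\ge1$, exhaust $X$ and satisfy $0\le\tau(S)\le A$, so that $|g_S|\le C$. Thus the last sum in (12) is at most $C\|h\|_1$.

Put $y_u=(\sum_{v\in\Pi(u)}|\langle g\rangle_u-\langle g\rangle_v|^2)^{1/2}\le C$. We claim that $[y]\le C$. Fix $w\in V_k$. The vertex $w$ and its sons contribute at most $C\mu(Q_w)$ to $\sum_{u\preceq w}y_u^2\mu(Q_u)$.

Now let $u\preceq w$ have generation at least $k+2$, and let $v\in\Pi(u)$. Then $B_v^*$ meets $B_w^*$, so by (6) it lies in $S=2B_w^*$. Apply (11) to $(g-g_S)1_S$. By Theorem 1(b) and (7), these $u$ contribute at most $C\mu(2S)\le C\mu(Q_w)$. The claim follows.

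Lemma 9(a) now bounds the first sum in (12) by $C\|c\|$. So $R$ is bounded.

To compute $RW$, put
$$E_kf=\sum_{v\in V_k}\langle f\rangle_v\varphi_v+f1_{X\setminus X_k}.$$
These operators are contractions on $L^1(\mu)$. For a block $b$, the series defining $RW_kb$ converges absolutely in $L^1(\mu)$. The coefficient of $\omega_v$ in it vanishes by (9), or by $\int b\,d\mu=0$ when $v=o$. By Theorem 7(b), what remains is
$$RW_kb=E_{k+1}b-E_kb.$$

In the rooted case $E_0b=0$. Otherwise $\|E_kb\|_1\to0$ as $k\to-\infty$, by Case 1 of the preceding proof.

As $k\to+\infty$, (2) shows that the radii of the balls $B_v^*$, $v\in V_k$, which meet a fixed ball tend to zero uniformly. So $E_kf\to f$ in $L^1(\mu)$ for boundedly supported Lipschitz functions $f$, and by density for all $f\in L^1(\mu)$. Since $\sum_kW_kb$ converges in norm to $Wb$, we obtain $RWb=b$. ∎

We now look for complemented subspaces inside $H^1(\mu)$. Call $v\in V_k$ *rich* if $\mu(B_v\cap X_{k+1})\ge\mu(B_v)/2$. The other vertices form a Carleson family, because their sets $B_v\setminus X_{k+1}$ are pairwise disjoint and have measure at least $\mu(Q_v)/(2\beta)$.

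**Theorem 14.**

(a) *There is an integer $M$ with the following property. If $\mathcal B$ consists of the rich vertices whose generations lie in one residue class modulo $M$, then $Y(\mathcal B)$ is isomorphic to a complemented subspace of $H^1(\mu)$.*

(b) *If $\mu|_T$ is not purely atomic, then $H^1(\mu)$ contains a complemented copy of $L^1$.*

PROOF. (a) Let $v\in V_k$ be rich, and consider the $u\in V_{k+1}$ for which $B_u^*$ meets $B_v$. They have $v$ as their only parent and satisfy $B_u^*\subset2B_v$. Their masses $m_u$ add up to at least $\mu(B_v)/2$, and each is at most $\mu(B_v)/8$.

Select two disjoint finite sets $\mathcal C_+,\mathcal C_-$ of them, with total masses $M_\pm$ between $\mu(B_v)/8$ and $\mu(B_v)/4$. Put $\alpha_u=\pm\mu(B_v)/(8M_\pm)$ for $u\in\mathcal C_\pm$, and
$$\psi_v=\sum_{u\in\mathcal C_+\cup\,\mathcal C_-}\alpha_u\varphi_u.$$
Then $\frac12\le|\alpha_u|\le1$, $\int\psi_v\,d\mu=\sum\alpha_um_u=0$ and $|\psi_v|\le1_{2B_v}$. By Theorem 7(a), $\psi_v=\alpha_u$ on $B_u$. Hence $\|\psi_v\|_2^2\sim\mu(Q_v)$.

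Define
$$\Psi c=\sum_{v\in\mathcal B}c_v\psi_v,\qquad\Phi f=\Big(\|\psi_v\|_2^{-2}\int f\psi_v\,d\mu\Big)_{v\in\mathcal B}.$$
We have $\Psi c=R(\tilde c,0)$, where $\tilde c_{uv}=\alpha_uc_v$ on the selected pairs and $\tilde c=0$ elsewhere. Since $\|\tilde c\|\le\|c\|$, the operator $\Psi:Y(\mathcal B)\to H^1(\mu)$ is bounded. Moreover,
$$\int f\psi_v\,d\mu=\sum\alpha_um_u(\langle f\rangle_u-\langle f\rangle_v).$$
So Theorem 12 and Lemma 9(b) with $n=1$ show that $\Phi:H^1(\mu)\to Y(\mathcal B)$ is bounded.

Distinct functions $\psi_v$ of one generation have disjoint supports. Let $v\in V_k$ and $w\in V_{k+n}$ be rich, with $n\ge3$. By Lemma 8, $\psi_v\psi_w=0$ unless $w\preceq v$. Since $\tau(2B_w)\ge(k+n-1)A$, Theorem 7(c) bounds the oscillation of $\psi_v$ on $2B_w$ by $2\gamma^{n-3}$. As $\psi_w$ has mean zero,
$$\Big|\int\psi_v\psi_w\,d\mu\Big|\le C\gamma^n\mu(Q_w).$$
Consequently, for $M\ge3$ we have, coordinate by coordinate,
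$$|\Phi\Psi c-c|\le C\sum_{n\ge M}\gamma^n(F_nc+L_nc),$$
with $C$ independent of $M$. By Lemma 9(b), $\|\Phi\Psi-\mathrm{Id}\|\le1/2$ for large $M$. Then $\Psi(\Phi\Psi)^{-1}\Phi$ is a projection onto a copy of $Y(\mathcal B)$.

(b) Some $T_v$ contains a bounded Borel set $F$ of positive measure without atoms. If $h\in L^1(F)$ has mean zero, then $R(0,h)=h$, so $\|h\|_{H^1}\sim\|h\|_1$. These functions form a hyperplane of $L^1(F)$, which is isomorphic to $L^1$. The map
$$f\mapsto\Big(f-\frac1{\mu(F)}\int_Ff\,d\mu\Big)1_F$$
is a bounded projection of $H^1(\mu)$ onto it. ∎

## 6 Dénouement

Besides Sections 2–5 we use the following classical facts, for which see [A-K].

- An infinite-dimensional complemented subspace of $\ell^1$ is isomorphic to $\ell^1$.
- If $Z\cong(\sum Z)_{\ell^1}$ and $H$ is complemented in $Z$, then $Z\oplus H\cong Z$.
- $L^1$ embeds neither into a space with an unconditional basis nor into a separable dual.
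- $L^1$ has the Dunford–Pettis property, and it does not contain uniformly complemented copies of $\ell^2_n$.

Recall that $T=\{U_1<\infty\}$. Condition (C) implies $\mu(X\setminus T)=0$.

**Theorem 15.** *Let $(X,d)$ be geometrically doubling, let $\mu$ and $\lambda$ satisfy* (1), *and suppose that $H^1(X,d,\mu)$ is infinite-dimensional. Put*
$$Z=\begin{cases}H^1(\delta)&\text{if }\mu(X\setminus T)>0,\\ (\sum H_n^1)_{\ell^1}&\text{if }\mu(X\setminus T)=0\text{ and (C) fails},\\ \ell^1&\text{if (C) holds.}\end{cases}$$
*Then $H^1(X,d,\mu)$ is isomorphic to $Z$ if $\mu|_T$ is purely atomic, and to $Z\oplus L^1$ otherwise. The six resulting spaces are pairwise non-isomorphic, and each of them occurs.*

PROOF. Let $Z'$ be the space, $Z$ or $Z\oplus L^1$, named in the statement. It is isomorphic to its own $\ell^1$-sum. By Theorem 10 and Lemma 11, $Y(V)$ is finite-dimensional or isomorphic to $Z$. The space $L^1(T)$ is complemented in $\ell^1$ if $\mu|_T$ is purely atomic, and is isomorphic to $L^1$ otherwise. So Theorem 13 makes $H^1(\mu)$ isomorphic to a complemented subspace of $Z'$, and
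$$Z'\oplus H^1(\mu)\cong Z'. \tag{13}$$

**1. The Case $Z=\ell^1$.** If $\mu|_T$ is purely atomic, then $H^1(\mu)$ is complemented in $\ell^1$, hence isomorphic to it. Otherwise $Z'\cong L^1$, and Theorem 14(b) gives $H^1(\mu)\cong H^1(\mu)\oplus Z'$. Now apply (13).

**2. The Cases $Z=(\sum H^1_n)_{\ell^1}$ and $Z=H^1(\delta)$.** The set $V$ is the union of a Carleson family and the $M$ families of Theorem 14(a). A finite union of Carleson families is Carleson, and the $\limsup$ of a finite union is the union of the $\limsup$ sets. So one of the $M$ families falls under the same case of Theorem 10 as $V$.

Thus $Z$ is complemented in $H^1(\mu)$, and $H^1(\mu)\cong H^1(\mu)\oplus Z$ because $Z\cong Z\oplus Z$. If $\mu|_T$ is not purely atomic, Theorem 14(b) likewise gives $H^1(\mu)\cong H^1(\mu)\oplus L^1$. In either event $H^1(\mu)\cong H^1(\mu)\oplus Z'$, and (13) applies.

**3. The six spaces are distinct.** The three spaces $Z$ have unconditional bases, so they do not contain $L^1$. It remains to distinguish the spaces within each group of three.

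The Rademacher functions span a complemented $\ell^2$ in $H^1(\delta)$ and uniformly complemented copies of $\ell^2_n$ in the spaces $H^1_n$. This separates $\ell^1$ and $L^1$ from the other spaces. The space $(\sum H^1_n)_{\ell^1}$ has the Schur property, so it and its sum with $L^1$ have the Dunford–Pettis property. A space containing a complemented $\ell^2$ does not.

**4. All six occur.** In the first two rows below, $X$ is the support of $\mu$ in $\mathbb R$ and $\lambda(x,r)=\mu(B(x,r))$. In the others, $X=\mathbb R^2$ and $\lambda(x,r)=Cr$. The estimates of $U_r$ are elementary and are stated on the support of $\mu$.

| Measure | Potential | $H^1(\mu)$ |
|---|---|---|
| mass $2^{-j}$ at $2^{-j}$, $j\ge0$ | $U_r(2^{-j})\le C(1+\log^+(2^jr))$, and (C) holds | $\ell^1$ |
| counting measure on $\mathbb Z$ | $U_r\sim\log r$ for $r\ge2$ | $(\sum H^1_n)_{\ell^1}$ |
| length on a segment | $U_1=\infty$ | $H^1(\delta)$ |
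| area on a square | $U_r\le C$ | $L^1$ |
| area on $\mathbb R\times[0,1]$ | $U_r\sim\log r$ for $r\ge2$ | $(\sum H^1_n)_{\ell^1}\oplus L^1$ |
| length on a segment plus area on a disjoint closed square | $U_1=\infty$ exactly on the segment | $H^1(\delta)\oplus L^1$ |

This completes the proof. ∎

REMARK. Let $\mu$ be doubling and $\lambda(x,r)=\mu(B(x,r))$. Then RBMO is BMO [H], so $H^1(\mu)$ is the Coifman–Weiss space, up to the constants when $\mu(X)<\infty$. Quasi-metrics are included, since by [M-S] they are equivalent to powers of metrics. Here
$$U_r(x)\sim\log\frac{\mu(B(x,r))}{\mu(\{x\})},$$
so $T$ is the set of atoms and the summand $L^1$ is absent. Theorem 15 then reduces to the theorem of [Mü3].

**Corollary 16.** *Under the hypotheses of Theorem 15 the following are equivalent:*

(a) *$H^1(\mu)$ has an unconditional basis.*

(b) *$H^1(\mu)$ is isomorphic to a dual space.*

(c) *$H^1(\mu)$ contains no copy of $L^1$.*

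(d) *$U_1(x)=\infty$ for almost every $x$ which is not an atom.*

*If $\mu\neq0$ is a measure on $\mathbb R^d$ with $\mu(B(x,r))\le Cr^n$, $n>0$, then Tolsa's space is isomorphic to exactly one of*
$$H^1(\delta),\qquad L^1,\qquad\Big(\sum H^1_n\Big)_{\ell^1}\oplus L^1,\qquad H^1(\delta)\oplus L^1.$$
*The first occurs if and only if $\int_{|x-y|<1}|x-y|^{-n}d\mu(y)=\infty$ for $\mu$-almost every $x$.*

PROOF. Condition (d) says that $\mu|_T$ is purely atomic. Each of the three spaces $Z$ is a dual space with an unconditional basis, whereas $Z\oplus L^1$ is separable and contains $L^1$. This proves the equivalences. A measure with $\mu(B(x,r))\le Cr^n$ has no atoms, so $\mu|_T$ is purely atomic only when $\mu(T)=0$. ∎
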